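\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bX}{\overline X}
\newcommand{\bV}{\overline V}
\newcommand{\bZ}{\overline Z}
\newcommand{\far}{\mathrm{far}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\fast}{\mathrm{fast}}

\title{Sharp cut-off thresholds for deterministic mean-field stability\\ with singular forces}
\author{Claude}
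\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ Newtonian particles in dimension $d\ge2$ interacting through an odd force with singularity $|x|^{-\alpha}$, $0<\alpha\le d-1$, softened at distance $\eta\ge0$. We determine, up to the endpoint exponents, how small $\eta$ may be if \emph{every} configuration within distance $\eps=N^{-1/(2d)+o(1)}$ of a bounded density is to follow the Vlasov characteristics with error $\eps^{1-o(1)}$. For $\alpha<1$ no cut-off is needed, and the separation hypothesis of Hauray and Jabin can be dropped. For $\alpha=1$, which includes planar Coulomb and gravitational forces, the threshold is $\log(1/\eta)=\eps^{1-d}$. For $\alpha>1$ it is $\eta=\eps^{(d-2)/(\alpha-1)}$. The force may be attractive and need not derive from a potential. The main tool is a maximum principle over subsets of particles, which bounds the velocity changes inside an arbitrarily tight cluster using only the law of action and reaction.
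\end{abstract}

\begin{quote}\small
\textbf{Keywords.} Mean-field limits, Vlasov equations, Singular forces, Weak--strong stability, Wasserstein distances.

\smallskip
\textbf{MSC codes.} 35Q83, 70F45, 82C22.
\end{quote}

\section{Introduction}

Vlasov equations describe large systems of inertial particles in which each pair interacts weakly. Their derivations are of two kinds. A probabilistic theorem concerns most samples from a given law. A deterministic theorem concerns all configurations close to a given density, and so also covers the grids used in simulations and strongly correlated states containing binaries or tight clusters.

For unbounded forces, the deterministic theory is largely due to Hauray and Jabin~\cite{HJ07,HJ15}. It requires either a lower bound on the initial distance between particles in phase space, or a polynomial cut-off of the force. This work addresses the question of which of these restrictions are necessary.

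We introduce the model in Section~\ref{sub:model} and review earlier results in Section~\ref{sub:lit}. Our contributions are listed in Section~\ref{sub:contrib}, and notation is fixed in Section~\ref{sub:notation}.

\subsection{The particle system and the Vlasov equation}\label{sub:model}

Given an odd function $K\colon\R^d\to\R^d$, we study the system
\begin{equation}\label{eq:particles}
  \dot X_i=V_i,\qquad \dot V_i=\frac1N\sum_{j=1}^N K(X_i-X_j),\qquad 1\le i\le N.
\end{equation}
We write $Z_i=(X_i,V_i)$ and $\mu^N_t=\frac1N\sum_i\delta_{Z_i(t)}$. The corresponding mean-field equation is
\begin{equation}\label{eq:vlasov}
  \partial_t g+v\cdot\nabla_x g+E\cdot\nabla_v g=0,\qquad E=K*\rho,\qquad \rho=\int g\dd v.
\end{equation}
The main examples are the softened power laws
\begin{equation}\label{eq:plummer}
  K(x)=\pm\frac{x}{(|x|^2+\eta^2)^{(\alpha+1)/2}},
\end{equation}
for which $\alpha=d-1$ gives the Coulomb and gravitational forces. No empirical measure of $N$ points approximates a bounded density on $\R^{2d}$ to better than order $N^{-1/(2d)}$ in Wasserstein distance, so this is the natural scale of the problem.

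\subsection{Mean-field limits with singular forces}\label{sub:lit}

For Lipschitz forces, the limit holds for every convergent sequence of configurations~\cite{BH,Dob}. The results for less regular forces that are closest to ours are the following.
\begin{itemize}
\item In~\cite{HJ15}, which improves on~\cite{HJ07}, the initial empirical measure is assumed to have bounded density at a scale $\eps$. For $\alpha<1$ and no cut-off, the limit is proved provided that
\[
  \min_{i\ne j}|Z_i(0)-Z_j(0)|\ge\eps^{1+r}\qquad\text{for some } r<\frac{d-1}{1+\alpha}.
\]
For $1\le\alpha<d-1$, it is proved with a cut-off $\eta=\eps^m$, where $m<\min\bigl(\frac{d-2}{\alpha-1},\frac{2d-1}{\alpha}\bigr)$.

\item Deterministic estimates are also available for the one-dimensional Coulomb force~\cite{Hau}, for extended charges of polynomially small radius~\cite{Laz}, and for repulsive Coulomb and Riesz forces with monokinetic limits~\cite[Appendix]{Ser}.

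\item For random data and regular limits, bounded forces are treated in~\cite{JW} and square-integrable forces in~\cite{BDJ}. The planar Coulomb force is treated in~\cite{FP2} with a cut-off of order $N^{-2}$. The cut-off is removed in~\cite{DJ}, for positive limits with regular logarithmic derivatives and for initial laws at bounded $\chi^2$-divergence from a product.

\item For the three-dimensional Coulomb force and independent data, cut-offs close to $N^{-1/3}$ and $N^{-5/12}$ are reached in~\cite{LP} and~\cite{FP3}. Very recently, He and Lin~\cite{HL1,HL2} removed the cut-off on a short time interval.
\end{itemize}
The results in the last two items discard exceptional configurations, and say nothing about a prescribed one.

\subsection{Our contributions}\label{sub:contrib}

\begin{itemize}
\item We prove a stability estimate for arbitrary configurations (Theorem~\ref{thm:main}). At the scale $\eps=N^{-1/(2d)+o(1)}$, it holds in the ranges shown in Table~\ref{tab}. In particular, the planar Vlasov--Poisson equation of either sign is obtained for every bounded compactly supported initial density, with a cut-off as small as $\exp(-N^b)$ for any $b<1/4$ (Corollary~\ref{cor:mfl}).

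\item We show that the exponents in Table~\ref{tab} are optimal, for both signs of the force and even for well-separated data (Theorem~\ref{thm:sharp}).

\item We prove a confinement estimate for the velocities of $n$ interacting bodies (Lemma~\ref{lem:key}). It is polynomial in $n$, and does not depend on how close the bodies come or how often they meet.
\end{itemize}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Singularity & Hauray--Jabin~\cite{HJ15} & This work\\
\midrule
$\alpha<1$ & $\eta=0$, separated particles & $\eta=0$, no separation\\[2pt]
$\alpha=1$ & $\eta=\eps^m$, $m<2d-1$, $d\ge3$ & $\eta=\exp(-\eps^{-m})$, $m<d-1$, $d\ge2$\\[2pt]
$\alpha>1$ & $\eta=\eps^m$, $m<\min\bigl(\frac{d-2}{\alpha-1},\frac{2d-1}{\alpha}\bigr)$ & $\eta=\eps^m$, $m<\frac{d-2}{\alpha-1}$\\
\bottomrule
\end{tabular}
\caption{Cut-offs for which deterministic stability holds.}\label{tab}
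\end{table}

Optimality refers to the uniform estimate on trajectories, not to weak convergence of $\mu^N_t$. Our theorem also requires $\eps$ to be closer to the natural scale than the theorems of~\cite{HJ15} do.

Section~\ref{sec:main} contains the main results and the proof of stability, which relies on estimates established in Section~\ref{sec:aux}. Optimality is proved in Section~\ref{sec:sharp}, and Section~\ref{sec:persp} lists what remains open.

\subsection{Notation}\label{sub:notation}

On phase space we use the norm $|(x,v)|=\max(|x|,|v|)$, and $\W_1,\W_\infty$ are the associated Wasserstein distances. An \emph{$(r,u)$-box} is the product of a closed ball of radius $r$ in position and a closed ball of radius $u$ in velocity. We write $X_{ij}=X_i-X_j$ and $V_{ij}=V_i-V_j$, and $e_1,e_2$ for the first two coordinate vectors. For $0<r\le1$ we set
\[
  L(r)=\begin{cases}1&\text{if }\alpha<d-1,\\ \sqrt{1+\log(1/r)}&\text{if }\alpha=d-1,\end{cases}
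  \qquad\qquad
  \Lambda=\int_0^1(s\vee\eta)^{-\alpha}\dd s .
\]
Thus $1\le\Lambda\le(1-\alpha)^{-1}$ if $\alpha<1$, $\Lambda=1+\log(1/\eta)$ if $\alpha=1$, and $\Lambda$ is of order $\eta^{1-\alpha}$ if $\alpha>1$. Positive constants $C$ and $c$ may differ between occurrences. They never depend on $N$, $\eps$, $\eta$ or the configuration.

\section{Main results}\label{sec:main}

After stating the assumptions, we prove the confinement lemma in Section~\ref{sub:key}. The stability estimate, the mean-field limit and the optimality statement follow in Sections~\ref{sub:stab}, \ref{sub:mfl} and~\ref{sub:sharp}.

\subsection{Main assumptions}

We fix $d\ge2$, $0<\alpha\le d-1$ and $C_K>0$.

\begin{assumption}\label{ass:K}
The force $K$ is odd, so that $K(0)=0$. There is $\eta\in[0,1]$ such that, for all $x,y\neq0$,
\[
  |K(x)|\le \frac{C_K}{(|x|\vee\eta)^{\alpha}},\qquad
  |K(x)-K(y)|\le \frac{C_K|x-y|}{(|x|\wedge|y|)^{\alpha+1}}.
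\]
\end{assumption}

We denote the set of such forces by $\mathcal K(\eta)$. It contains~\eqref{eq:plummer}, with $C_K$ independent of $\eta$.

A solution of~\eqref{eq:particles} is an absolutely continuous curve along which each $K(X_{ij})$ is integrable and the equations hold almost everywhere. Collisions are allowed. Solutions need not be unique, and our estimates apply to each of them on its interval of existence.

\begin{assumption}\label{ass:g}
The probability densities $(g_t)_{t\in[0,T]}$ are bounded by $A$ and supported in $\{|z|\le A\}$. They solve~\eqref{eq:vlasov}, in the sense that $g_t$ is the image of $g_0$ under the flow $\bZ(t,\cdot)=(\bX,\bV)(t,\cdot)$ of the vector field $(v,E(t,x))$.
\end{assumption}

The field $E$ is then bounded and log-Lipschitz, so the flow is well defined. Bounded compactly supported data give such solutions for short times, and for all times if $\alpha\le1$; see Lemma~\ref{lem:vlasov}. We write $\bZ_i(t)=(\bX_i,\bV_i)(t)=\bZ(t,Z_i(0))$.

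\subsection{Key preparatory lemma}\label{sub:key}

Inside a bound cluster, the time integral of the absolute value of the force can be arbitrarily large. The next lemma bounds the velocity changes all the same. It is stated for scalar trajectories and will be applied to projections.

\begin{lemma}[Confinement of velocities]\label{lem:key}
Let $J$ be a compact interval. For $1\le j\le n$, let $x_j\in C^1(J)$ and let $w_j\colon J\to\R$ be absolutely continuous, with
\[
  \dot w_j=\sum_{l=1}^nF_{jl}+G_j,\qquad |G_j|\le\omega,\qquad
  \bigl|(\dot x_j-\dot x_l)-(w_j-w_l)\bigr|\le h .
\]
Suppose that the functions $F_{jl}=-F_{lj}$ are integrable, and that $|F_{jl}|\le\phi(x_j-x_l)$ for a Borel function $\phi\ge0$ with $\int_\R\phi\le\kappa$, where $\kappa>0$. Then for every $i$ and all $s,t\in J$,
\[
  |w_i(t)-w_i(s)|\le 2\omega|t-s|+4nh+10n^2\sqrt\kappa .
\]
\end{lemma}

\begin{proof}
Let $\gamma=2h+5n\sqrt\kappa$. Call a set $S\subset\{1,\dots,n\}$ \emph{detached} at time $t$ if $w_j(t)-w_l(t)\ge\gamma$ for all $j\in S$ and $l\notin S$. If $S$ is detached throughout an interval $I$, then $\dot x_j-\dot x_l\ge\gamma/2$ on $I$ for these pairs. A change of variables gives
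\begin{equation}\label{eq:cross}
  \int_I|F_{jl}|\dd t\le\frac{2\kappa}{\gamma}\le\frac{2\gamma}{25n^2},\qquad j\in S,\ l\notin S.
\end{equation}
For a level $a\in\R$, define
\[
  \Phi_a(t,S)=\sum_{j\in S}\bigl(w_j(t)-a\bigr)-\gamma|S|(n-|S|),\qquad H_a(t)=\max_S\Phi_a(t,S),
\]
and call a maximizing set \emph{optimal} for $(t,a)$.

\paragraph{Step 1: Nearly optimal sets are detached.}
Suppose that
\begin{equation}\label{eq:nearopt}
  \Phi_a(t,S)\ge H_a(t)-\gamma/2 .
\end{equation}
For $j\in S$ and $l\notin S$ we have
\[
  w_l-w_j+2\gamma=\Phi_a(t,S\setminus\{j\})+\Phi_a(t,S\cup\{l\})-2\Phi_a(t,S)\le\gamma ,
\]
so $S$ is detached at time $t$.

\paragraph{Step 2: Optimal sets stay detached.}
Let $I\subset J$ be a compact interval with $\omega|I|\le\gamma/(10n)$. The forces internal to $S$ cancel in $\partial_t\Phi_a(t,S)$. Hence, on any subinterval of $I$ on which~\eqref{eq:nearopt} holds, Step~1 and~\eqref{eq:cross} show that $\Phi_a(\cdot,S)$ varies by at most
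\[
  \frac{n^2}{4}\cdot\frac{2\gamma}{25n^2}+n\omega|I|<\frac\gamma8 .
\]
Let $t_*$ maximize $H_a$ on $I$, and let $S_*$ be optimal for $(t_*,a)$. On the largest subinterval containing $t_*$ on which $S_*$ satisfies~\eqref{eq:nearopt}, we have
\[
  \Phi_a(t,S_*)\ge H_a(t_*)-\gamma/8\ge H_a(t)-\gamma/8 .
\]
By continuity this subinterval is all of $I$. Since $H_a\ge\Phi_a(\cdot,S_*)$, the function $H_a$ varies by at most $\gamma/8$ on $I$.

Now let $S$ be optimal at any time of $I$. As long as~\eqref{eq:nearopt} holds, forwards or backwards from that time, we have $H_a-\Phi_a(\cdot,S)\le\gamma/4$. The same continuity argument shows that $S$ is detached throughout $I$.

\paragraph{Step 3: Comparing two levels.}
Write $I=[t_0,t_1]$. Let $S$ be optimal for $(t_0,a)$ and $S'$ be optimal for $(t_1,a')$, and suppose that $i\in S'\setminus S$. Both sets are detached throughout $I$. Two sets detached at the same time are nested, so $S\subset S'$. Put $D=S'\setminus S$. Subtracting the inequality $\Phi_a(t_0,S')\le\Phi_a(t_0,S)$ from $\Phi_{a'}(t_1,S')\ge\Phi_{a'}(t_1,S)$ gives
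\[
  |D|(a'-a)\le\sum_{j\in D}\bigl(w_j(t_1)-w_j(t_0)\bigr)\le|D|\Bigl(\omega|I|+\frac{2\gamma}{25n}\Bigr).
\]
In the last step we used~\eqref{eq:cross}: a pair with exactly one member in $D$ is split by $S$ or by $S'$. Consequently, if some optimal set for $(t_0,a)$ omits $i$, then every optimal set for $\bigl(t_1,a+\omega|I|+\gamma/(10n)\bigr)$ omits $i$.

\paragraph{Conclusion.}
Adding or removing one index changes $|S|(n-|S|)$ by at most $n-1$. Thus, for $a=w_i(s)+n\gamma$, every optimal set for $(s,a)$ omits $i$. For $t>s$, divide $[s,t]$ into at most $1+10n\omega(t-s)/\gamma$ intervals as in Step~2. By Step~3, the optimal sets for $(t,a')$ omit $i$ for some
\[
  a'\le a+2\omega(t-s)+\gamma/(10n).
\]
This forces $w_i(t)\le a'+(n-1)\gamma$, and so $w_i(t)-w_i(s)\le2\omega(t-s)+2n\gamma$. Changing all signs gives the other inequality.
\end{proof}

\begin{remark}
Set functions such as $\Phi_a$ describe the level sets in total variation denoising and isotonic regression; see~\cite{Bach}. Maximizing over cluster decompositions, so that internal forces drop out, is also the idea behind Graf's construction in many-body scattering~\cite{Graf}. It is essential below that the coefficient of $\omega$ in Lemma~\ref{lem:key} does not depend on $n$.
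\end{remark}

\subsection{Stability for arbitrary configurations}\label{sub:stab}

\begin{theorem}[Stability]\label{thm:main}
Suppose that Assumptions~\ref{ass:K} and~\ref{ass:g} hold, and let $\theta\in(0,1]$. There are $C,\eps_0>0$, depending only on $(d,\alpha,C_K,A,T,\theta)$, with the following property. Assume that $\W_\infty(\mu^N_0,g_0)\le\eps\le\eps_0$ and
\begin{equation}\label{eq:hyp}
  \Lambda\,(N\eps^{2d})^{5/2}\le\eps^{1-d+\theta}.
\end{equation}
If $\alpha>1$, assume also that $\Lambda\le\eps^{2-d+\theta}$. Then every solution of~\eqref{eq:particles} on an interval $[0,T']\subset[0,T]$ satisfies
\begin{equation}\label{eq:main}
  \forall t\in[0,T'],\qquad
  \max_i|Z_i(t)-\bZ_i(t)|+\W_\infty(\mu^N_t,g_t)\le e^{CL(\eps)}\,\eps .
\end{equation}
\end{theorem}

\begin{remark}
The right-hand side is $O(\eps)$ if $\alpha<d-1$, and $\eps^{1-o(1)}$ if $\alpha=d-1$. When $N\eps^{2d}=\eps^{-o(1)}$, the conditions on $\Lambda$ hold for some $\theta$ in each of the ranges of Table~\ref{tab}.
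\end{remark}

We follow~\cite{HJ15} in using a $\W_\infty$ coupling and in distinguishing distant pairs, fast close pairs and slow close pairs. This type of decomposition goes back to the work of Pfaffelmoser~\cite{Pf}. The relative weight $L$ between positions and velocities is taken from~\cite{LP}. The slow pairs are those for which separation or a cut-off is used in~\cite{HJ15}; we treat them with Lemma~\ref{lem:key}.

Write $L=L(\eps)$, and let $B_i$ be the closed ball of radius $\eps$ around $Z_i(0)$. By assumption $g_0=\frac1N\sum_i\pi_i$ for probability measures $\pi_i$ supported in $B_i$. Define the continuous functions
\[
  D_x(t)=\max_i\max_{z\in B_i}|X_i(t)-\bX(t,z)|,\qquad
  D_v(t)=\max_i\max_{z\in B_i}|V_i(t)-\bV(t,z)| .
\]
Let $R\ge\eps$ be such that $U:=LR\le1/5$. We say that a compact interval $J$ is \emph{controlled at scale $R$} if
\[
  |J|\le c_0/L,\qquad D_x\le R\quad\text{and}\quad D_v\le U\quad\text{on }J,
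\]
where $c_0\in(0,1]$ is the constant from Lemma~\ref{lem:pairs}. We split the force as
\[
  \dot V_i=F_i^{\far}+F_i^{\near},\qquad F_i^{\near}=\frac1N\sum_jk(X_{ij}),\qquad k(x)=K(x)\mathbf 1_{|x|\le4R}.
\]
Two distinct particles are \emph{partners} on $J$ if $\min_J|X_{ij}|\le4R$. For partners, choose a time $t_{ij}=t_{ji}\in J$ at which the minimum is attained, and put $u_{ij}=|V_{ij}(t_{ij})|$. The partners are \emph{fast} if $u_{ij}\ge40U$, and \emph{slow} otherwise. Let $F_i^{\fast}$ be the part of $F_i^{\near}$ due to fast partners.

The following facts hold on a controlled interval. They are proved in Section~\ref{sec:aux}.
\begin{enumerate}[(a)]
\item\label{it:count} \textbf{Counting} (Lemma~\ref{lem:far}). At each time, an $(r,u)$-box with $r\ge R$ and $u\ge U$ contains at most $CNr^du^d$ particles.

\item\label{it:far} \textbf{Far field} (Lemma~\ref{lem:far}). For all $z\in B_i$, we have $|F_i^{\far}(t)-E(t,\bX(t,z))|\le CL^2R$.

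\item\label{it:slow} \textbf{Slow pairs} (Lemma~\ref{lem:pairs}). If $|X_{ij}|\le4R$ and $|V_{ij}|\le40U$ at some time of $J$, then throughout $J$
\[
  |X_{ij}|\le54R,\qquad|V_{ij}|\le50U,\qquad|E(t,\bX_i)-E(t,\bX_j)|\le CL^2R .
\]

\item\label{it:fast} \textbf{Fast pairs} (Lemma~\ref{lem:fast}). Let $\Lambda_*=\Lambda$ if $\alpha\ne1$, and $\Lambda_*=1+\Lambda U$ if $\alpha=1$. For $s,t\in J$,
\[
  \Bigl|\int_s^tF_i^{\fast}\Bigr|\le C\Lambda_*R^{d-1}|t-s|+C\Lambda R^d .
\]
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma=\theta/(12d)$, and let $J$ be controlled at a scale $R\in[\eps,\eps^{1-\sigma}]$. By~\ref{it:count}, there is an integer $M$ with $1\le M\le CNR^dU^d$ that bounds the number of particles in any $(54R,50U)$-box at any time of $J$. By~\ref{it:slow}, each particle has at most $M$ slow partners. It follows from~\eqref{eq:hyp} that
\[
  \beta:=\Lambda M^{5/2}L^dR^{d-1}\le C\eps^{\theta}(R/\eps)^{6d-1}L^{7d/2}\le C\eps^{\theta/2}L^{7d/2},
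\]
which can be made as small as we wish by decreasing $\eps_0$.

We also have $\Lambda_*R^{d-1}\le CR$. For $\alpha<1$ this holds because $\Lambda$ is bounded. For $\alpha=1$ it follows from $\Lambda UR^{d-1}\le\beta R$. For $\alpha>1$ it follows from $\Lambda R^{d-2}\le\eps^{\theta-(d-2)\sigma}\le1$.

Set $\Delta_i=V_i-\bV_i$. The main task is to show that
\begin{equation}\label{eq:claim}
  \forall s,t\in J,\qquad|\Delta_i(t)-\Delta_i(s)|\le CL^2R|t-s|+C\beta R .
\end{equation}

\paragraph{Forming clusters.}
Fix $t_0\in J$. Link $i$ and $j$ if $|X_{ij}(t_0)|\le R/M$ and $|V_{ij}(t_0)|\le U/M$, and call the connected components of this graph \emph{clusters}. A connected set of $M+1$ particles would lie in an $(R,U)$-box, which is impossible. Hence each cluster has at most $M$ members, and any two of them satisfy $|X_{ij}(t_0)|\le R$ and $|V_{ij}(t_0)|\le U$. In particular, \ref{it:slow} applies to them.

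Let $c_1\in(0,1/3]$ be a small constant. Consider an interval $I=[t_0,t_1]\subset J$ of length at most $c_1/(LM)$ on which
\begin{equation}\label{eq:boot}
  \max_i|\Delta_i(t)-\Delta_i(t_0)|\le\frac{U}{8M}.
\end{equation}
The constants $C$ in the next two paragraphs do not depend on $c_1$.

\paragraph{Bounding the interaction between clusters.}
Let $i$ and $j$ be slow partners in different clusters. By~\eqref{eq:boot} and~\ref{it:slow}, if $c_1$ is small then
\[
  |V_{ij}(t)-V_{ij}(t_0)|\le\frac{U}{4M}+CL^2R|I|\le\frac{U}{2M}\qquad\text{on }I.
\]
Since $i$ and $j$ are not linked, there are two cases.
\begin{itemize}
\item If $|V_{ij}(t_0)|>U/M$, then $X_{ij}$ advances in the direction of $V_{ij}(t_0)$ with speed at least $U/(2M)$. Thus $\int_I|k(X_{ij})|\le C\Lambda M/U$.
\item Otherwise $|X_{ij}(t_0)|>R/M$, and $|V_{ij}|\le3U/(2M)$ on $I$, so $|X_{ij}|\ge R/(2M)$ on $I$. As $s(s\vee\eta)^{-\alpha}\le\Lambda$ for $s\le1$, we get $|k(X_{ij})|\le C\Lambda M/R$. Again $\int_I|k(X_{ij})|\le C\Lambda M/U$.
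\end{itemize}
The absolute impulse received by one particle from all such partners is therefore at most
\[
  \frac{C\Lambda M^2}{NU}\le C\Lambda R^d\,MU^{d-1}\le C\Lambda R^d .
\]
Let $P_j(t)$ be the impulse received by particle $j$ during $[t_0,t]$, through the kernel $k$, from its fast partners and from its slow partners in other clusters. Using~\ref{it:fast}, we obtain
\begin{equation}\label{eq:P}
  \forall s,t\in I,\qquad|P_j(t)-P_j(s)|\le C_1R|t-s|+h,\qquad h:=C_1\Lambda R^d .
\end{equation}

\paragraph{Bounding the interaction within a cluster.}
Fix a particle $i$ and a unit vector $e$. For $j$ in the cluster of $i$, define
\[
  p_j(t)=\min_{s\in I}\bigl(e\cdot P_j(s)+C_1R|t-s|\bigr),\qquad r_j=e\cdot P_j-p_j .
\]
The function $p_j$ is $C_1R$-Lipschitz, and $0\le r_j\le h$ by~\eqref{eq:P}. We apply Lemma~\ref{lem:key} to
\[
  x_j=e\cdot X_j,\qquad w_j=e\cdot(V_j-\bV_i)-r_j .
\]
Take $F_{jl}=N^{-1}e\cdot k(X_{jl})$ if $j$ and $l$ are slow partners in the cluster, and $F_{jl}=0$ otherwise. Then
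\[
  G_j=e\cdot\bigl(F_j^{\far}-E(t,\bX_i)\bigr)+\dot p_j ,
\]
so $|G_j|\le CL^2R$ by~\ref{it:far} and~\ref{it:slow}. We may take $\phi(s)=C_KN^{-1}(|s|\vee\eta)^{-\alpha}\mathbf 1_{|s|\le1}$ and $\kappa=2C_K\Lambda/N$. Since $w_i=e\cdot\Delta_i-r_i$ and $e$ is arbitrary, the lemma gives, for $t\in I$,
\begin{align}
  |\Delta_i(t)-\Delta_i(t_0)|
  &\le CL^2R|t-t_0|+CM\Lambda R^d+CM^2\sqrt{\Lambda/N}\notag\\
  &\le CL^2R|t-t_0|+C\beta R/M .\label{eq:window}
\end{align}
For the second inequality we used $1/N\le CL^dR^{2d}/M$.

The right-hand side of~\eqref{eq:window} is at most $C(c_1+\beta)U/M$. For small $c_1$ and $\eps_0$, this strictly improves~\eqref{eq:boot}. By continuity, \eqref{eq:window} holds whenever $t_0,t\in J$ and $0\le t-t_0\le c_1/(LM)$. Any subinterval of $J$ is a union of at most $CM$ consecutive intervals of this kind, and~\eqref{eq:claim} follows.

\paragraph{Conclusion.}
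By~\ref{it:far}, the accelerations of two characteristics issued from $B_i$ differ by at most $CL^2R$. Hence~\eqref{eq:claim} also holds with $\bV(t,z)$ in place of $\bV_i(t)$, for any $z\in B_i$.

Suppose that $D_x(s)\le R/2$ and $D_v(s)\le LR/2$. As long as $[s,t]$ is controlled at scale $R$,
\[
  D_x(t)\le\frac R2+LR(t-s),\qquad D_v(t)\le\frac{LR}2+CL^2R(t-s)+C\beta R .
\]
For a small constant $c_2\le c_0$ and $t-s\le c_2/L$, these bounds are strictly below $R$ and $LR$. By continuity, $[s,s+c_2/L]\cap[0,T']$ is controlled at scale $R$, and we can restart from its endpoint with $2R$ in place of $R$.

We begin at $s=0$ with $R=2\eps$. After at most $1+TL/c_2$ steps we reach $T'$. All the scales used satisfy $R\le e^{CL}\eps\le\eps^{1-\sigma}$ if $\eps_0$ is small. Thus $D_x\vee D_v\le e^{CL}\eps$ on $[0,T']$, and both terms in~\eqref{eq:main} are bounded by $D_x\vee D_v$.
\end{proof}

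\subsection{Quantitative mean-field limit}\label{sub:mfl}

For $\alpha\le1$, Theorem~\ref{thm:main} yields a mean-field limit on arbitrary time intervals for weakly convergent data. The reduction, which replaces each particle by a small ball, is that of~\cite{HJ15}.

\begin{corollary}[Mean-field limit without separation]\label{cor:mfl}
Let $\alpha\le1$ and $K_0\in\mathcal K(0)$. Let $f$ solve~\eqref{eq:vlasov} with force $K_0$ and a bounded compactly supported initial density. Fix $A,T>0$ and
\[
  \frac5{12d-2}<a\le\frac1{2d},\qquad 0<b<(6d-1)a-\frac52,\qquad\eps=N^{-a}.
\]
Assume that $|Z_i(0)|\le A$ for all $i$, and that every ball of radius $\eps$ in $\R^{2d}$ initially contains at most $AN\eps^{2d}$ particles. Let the particles evolve with the following force.
\begin{itemize}
\item If $\alpha<1$, take $K=K_0$.
\item If $\alpha=1$, take any $K\in\mathcal K(\eta)$ with $\exp(-N^b)\le\eta\le\eps$ and $|K(x)-K_0(x)|\le C_K\eta|x|^{-2}$.
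\end{itemize}
Then for each $\sigma\in(0,1)$ and all large $N$, every solution on $[0,T']\subset[0,T]$ satisfies
\[
  \sup_{t\le T'}\W_1(\mu^N_t,f_t)\le C_\sigma\bigl(\W_1(\mu^N_0,f_0)+N^{-a}\bigr)^{1-\sigma}.
\]
If $\alpha<d-1$, one may take $\sigma=0$.
\end{corollary}

\begin{proof}
Let $g$ solve~\eqref{eq:vlasov} with force $K$ and initial density
\begin{equation}\label{eq:blob}
  g_0=\frac1N\sum_{i=1}^N\frac{\mathbf 1_{B_i}}{|B_i|}.
\end{equation}
Then $g_0\le CA$ and $\W_\infty(\mu_0^N,g_0)\le\eps$. By Lemma~\ref{lem:vlasov}, $g$ satisfies Assumption~\ref{ass:g} with a constant independent of $N$. Condition~\eqref{eq:hyp} reads $\Lambda\le N^{(6d-1-\theta)a-5/2}$, and it holds for small $\theta$ and large $N$. Theorem~\ref{thm:main} then bounds $\W_1(\mu^N_t,g_t)$. Lemma~\ref{lem:vlasov}, with $w=\W_1(\mu_0^N,f_0)+\eps$, bounds $\W_1(g_t,f_t)$. If $w>1$, the latter bound is immediate because the supports are bounded.
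\end{proof}

\begin{remark}[Random data]
Let the $Z_i(0)$ be independent with law $f_0$, and let $a<1/(2d)$. Apply Chernoff's inequality to $O(\eps^{-2d})$ balls of radius $2\eps$. This shows that the hypothesis on the initial configuration holds, for large $A$, outside an event of probability at most $CN\exp(-N^{1-2da})$. On the good event it continues to hold, with a larger $A$, after each particle is moved arbitrarily by at most $\eps$. For $d=2$ and $\alpha=1$, taking $a$ close to $1/4$ allows every $b<1/4$.
\end{remark}

\begin{remark}[The exact planar dynamics]
A solution with force $\pm x/|x|^2$ also solves the equations with force $\pm x/(|x|\vee\eta)^2$ while all distances exceed $\eta$. Corollary~\ref{cor:mfl} therefore applies to the exact planar dynamics until two particles first come within distance $\exp(-N^b)$.
\end{remark}

\subsection{Optimality of the cut-off}\label{sub:sharp}

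\begin{theorem}[Optimality]\label{thm:sharp}
Let $\eps=N^{-1/(2d)}$, and let $K$ be given by~\eqref{eq:plummer} with either sign. Suppose that one of the following holds:
\begin{itemize}
\item $\alpha=1$ and $\eta=\exp(-\eps^{-m})$ with $m>d-1$;
\item $1<\alpha\le d-1$ and $\eta=\eps^m$ with $m>\frac{d-2}{\alpha-1}$.
\end{itemize}
Then there are $A,T,\sigma>0$ such that, for every large $N$, one can find an initial configuration and a solution $g$ satisfying Assumption~\ref{ass:g} with
\[
  \W_\infty(\mu^N_0,g_0)\le\eps,\qquad\min_{i\ne j}|Z_i(0)-Z_j(0)|\ge\eps,\qquad
  \max_i\sup_{t\le T}|Z_i(t)-\bZ_i(t)|>\eps^{1-\sigma}.
\]
\end{theorem}

For the Coulomb force, the threshold for~\eqref{eq:main} is thus $\eta=\exp(-N^{1/4})$ in dimension two and $\eta=N^{-1/6}$ in dimension three.

\section{Auxiliary results}\label{sec:aux}

We first record standard estimates on the kernel and on the Vlasov equation. We then prove the facts~\ref{it:count}--\ref{it:fast} used above.

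\subsection{Estimates for the kernel and the Vlasov equation}

For $0<r\le1$, set $Q_r(y)=|y|^{-\alpha}/(|y|\vee r)$. Distinguishing the cases $|x|\wedge|y|\ge r$ and $|x|\wedge|y|<r$, we deduce from Assumption~\ref{ass:K} that
\begin{equation}\label{eq:Q}
  |K(x)-K(y)|\le C\bigl(Q_r(x)+Q_r(y)\bigr)\bigl(|x-y|+r\bigr).
\end{equation}
Let $\rho$ be a probability density bounded by a given constant. Integration in polar coordinates gives $\|Q_r*\rho\|_\infty\le CL(r)^2$. Hence $E=K*\rho$ is bounded and
\begin{equation}\label{eq:E}
  \forall r\in(0,1],\qquad|E(x)-E(y)|\le CL(r)^2\bigl(|x-y|+r\bigr).
\end{equation}

The next lemma is classical; compare~\cite{HJ15,Loe}. We include the argument to show that the constants are uniform in $\eta$.

\begin{lemma}\label{lem:vlasov}
Let $K\in\mathcal K(\eta)$, and let $g_0$ be a probability density bounded by $A_0$ and supported in $\{|z|\le A_0\}$. There is a solution satisfying Assumption~\ref{ass:g}, with $T$ and $A$ depending only on $(d,\alpha,C_K,A_0)$. If $\alpha\le1$, then $T$ is arbitrary and $A$ depends also on $T$.

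Moreover, let $f$ satisfy Assumption~\ref{ass:g} with a force $K_0\in\mathcal K(0)$ such that $|K(x)-K_0(x)|\le C_K\eta|x|^{-\alpha-1}$. For every $w\in(0,1]$ with $w\ge\eta\vee\W_1(g_0,f_0)$, we have $\W_1(g_t,f_t)\le e^{CL(w)}w$ on $[0,T]$.
\end{lemma}

\begin{proof}
Multiply $K$ by a smooth radial cut-off vanishing near the origin. The resulting force is bounded and Lipschitz, so a solution exists~\cite{Dob}, and its flow preserves volume. If $P(t)$ is the largest speed on the support, then
\[
  \|E(t)\|_\infty\le C\|\rho_t\|_\infty^{\alpha/d}\le CP(t)^\alpha .
\]
This bounds $P$ for a short time, and on every bounded interval if $\alpha\le1$. By~\eqref{eq:E}, the flows are equicontinuous, so a subsequence converges locally uniformly as the cut-off is removed. Since the densities are uniformly bounded, the fields converge too, and the limit is a solution.

For the second statement, transport an optimal coupling of $g_0$ and $f_0$ by the two flows. Let $p(t)$ and $q(t)$ be the mean distances in position and velocity. Since $|K-K_0|\le CwQ_w$, inequality~\eqref{eq:Q} with $r=w$ remains true with $K_0(y)$ in place of $K(y)$. We integrate it over two independent copies of the coupling, using $\|Q_w*\rho\|_\infty\le CL(w)^2$ for both spatial densities. This gives $\dot p\le q$ and $\dot q\le CL(w)^2(p+w)$. Gr\"onwall's lemma for $L(w)(p+w)+q$ concludes the proof.
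\end{proof}

\subsection{Counting estimate and far field}

We now return to the notation of Section~\ref{sub:stab}.

\begin{lemma}\label{lem:far}
Statement~\ref{it:count} holds on every controlled interval. Statement~\ref{it:far} holds at every time at which $D_x\le R$.
\end{lemma}

\begin{proof}
If $Z_j(t)$ lies in an $(r,u)$-box with $r\ge R$ and $u\ge U$, then the image of $\pi_j$ under $\bZ(t,\cdot)$ lies in the concentric $(2r,2u)$-box. That box has $g_t$-mass at most $Cr^du^d$, which proves~\ref{it:count}.

For~\ref{it:far}, let $z\in B_i$ and $z'\in B_j$, and put $y=\bX(t,z)-\bX(t,z')$. Then $|X_{ij}-y|\le2R$. We claim that
\[
  \bigl|K(X_{ij})\mathbf 1_{|X_{ij}|>4R}-K(y)\bigr|\le CR\,Q_R(y).
\]
If $|X_{ij}|>4R$, then $|y|\ge2R$ is comparable to $|X_{ij}|$, and we use the second bound in Assumption~\ref{ass:K}. Otherwise $|y|\le6R$, and we use the first. Integrating against $\pi_j(\mathrm dz')$ and averaging over $j$ gives the bound $CR\|Q_R*\rho_t\|_\infty\le CL^2R$.
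\end{proof}

\subsection{Relative motion of nearby particles}

\begin{lemma}\label{lem:pairs}
If $c_0$ is small enough, the following holds on every controlled interval $J$. Let $t_0\in J$ satisfy $|X_{ij}(t_0)|\le4R$, and let $u=|V_{ij}(t_0)|$. Then for $t\in J$,
\begin{align}
  |E(t,\bX_i)-E(t,\bX_j)|&\le CL^2\bigl(R+u|t-t_0|\bigr),\label{eq:tidal}\\
  |V_{ij}(t)-V_{ij}(t_0)|&\le5U+CL^2u|t-t_0|^2\le5U+u/8.\label{eq:relv}
\end{align}
In particular, \ref{it:slow} holds.
\end{lemma}

\begin{proof}
The function $y=\bX_i-\bX_j$ satisfies $|y(t_0)|\le6R$ and $|\dot y(t_0)|\le u+2U$. By~\eqref{eq:E}, it also satisfies $|\ddot y|\le CL^2(|y|+R)$. Since $L|t-t_0|\le1$, comparison with the corresponding linear equation gives $|y(t)|\le C(R+u|t-t_0|)$, with $C$ independent of $c_0$. This proves~\eqref{eq:tidal}.

Integrating~\eqref{eq:tidal} and using $|V_{ij}-\dot y|\le2U$, we find
\[
  |V_{ij}(t)-V_{ij}(t_0)|\le4U+Cc_0U+CL^2u|t-t_0|^2 ,
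\]
which gives~\eqref{eq:relv} for small $c_0$. If $u\le40U$, it follows that $|V_{ij}|\le50U$, that $|X_{ij}|\le4R+50U/L=54R$, and that $u|t-t_0|\le40R$.
\end{proof}

\subsection{Impulse of the fast partners}

For $\alpha=1$, the absolute impulse of a close passage contains the large factor $\log(1/\eta)$. By oddness, most of it cancels between the incoming and outgoing halves.

\begin{lemma}\label{lem:fast}
Statement~\ref{it:fast} holds on every controlled interval $J$.
\end{lemma}

\begin{proof}
We estimate one passage and then sum over partners.

\paragraph{Step 1: A single passage.}
Let $i,j$ be fast partners, and shift time so that $t_{ij}=0$. Write $x(t)=X_{ij}(t)$, $\xi=x(0)$ and $u=u_{ij}$. By~\eqref{eq:relv}, we have $|\dot x(t)-\dot x(0)|\le u/4$ on $J$. Hence $|x(t)-\xi|\ge3u|t|/4$. Since $|\xi|\le|x(t)|$, this gives
\begin{equation}\label{eq:lower}
  |x(t)|\ge\max\bigl(|\xi|,\tfrac38u|t|\bigr).
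\end{equation}
Thus $k(x(t))$ vanishes outside $I_{ij}=[-11R/u,11R/u]$, and $|x|\le18R$ on $I_{ij}\cap J$. It also follows from~\eqref{eq:lower} that
\begin{equation}\label{eq:abs}
  \int_J|k(x(t))|\dd t\le\frac{C\Lambda}{u}.
\end{equation}

\paragraph{Step 2: Cancellation for $\alpha=1$.}
We claim that, if $\alpha=1$ and $I_{ij}\subset J$, then
\begin{equation}\label{eq:signed}
  \Bigl|\int_{I_{ij}}k(x(t))\dd t\Bigr|\le\frac Cu+\frac{C\Lambda U}{u^2}.
\end{equation}
By~\eqref{eq:lower}, the regions $|t|\le(|\xi|\vee\eta)/u$ and $|t|\ge R/u$ each contribute at most $C/u$.

For $(|\xi|\vee\eta)/u<t<R/u$, we have $|x(\pm t)|\le4R$, so $k=K$ at both points. On this range~\eqref{eq:relv} gives $|x(t)+x(-t)|\le2|\xi|+CUt$, because $L^2u(R/u)^2\le U$. Oddness and Assumption~\ref{ass:K} now yield
\[
  |K(x(t))+K(x(-t))|\le C\,\frac{|\xi|+Ut}{(ut)^2}.
\]
Integrating in $t$ proves~\eqref{eq:signed}.

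\paragraph{Step 3: Summation.}
Return to the original time variable, and fix $i$ and $[s,t]\subset J$. All speeds are at most $A+U$. We group the fast partners of $i$ according to $u\le u_{ij}<2u$, where $u=40\cdot2^pU\le C$ and $p\ge0$ is an integer. During $I_{ij}\cap J$, a partner in this group lies in the $(18R,3u)$-box around $Z_i$. By~\ref{it:count}, that box contains at most $CNR^du^d$ particles at each time.

In particular, at most $CNR^du^d$ partners in the group have $s\in I_{ij}$ or $t\in I_{ij}$. By~\eqref{eq:abs}, their contribution to $\int_s^tF_i^{\fast}$, summed over groups, is at most
\[
  C\Lambda R^d\sum_uu^{d-1}\le C\Lambda R^d .
\]
Every other partner that contributes has $I_{ij}\subset[s,t]$, and spends a time at least $11R/u$ in the box. There are at most $CNR^{d-1}u^{d+1}|t-s|$ such partners in the group. By~\eqref{eq:abs}, their total contribution is at most $C\Lambda R^{d-1}|t-s|\sum_uu^d$. If $\alpha=1$, we use~\eqref{eq:signed} instead and obtain
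\[
  CR^{d-1}|t-s|\sum_u\bigl(u^d+\Lambda Uu^{d-1}\bigr).
\]
In both cases this is at most $C\Lambda_*R^{d-1}|t-s|$.
\end{proof}

\section{Proof of the optimality result}\label{sec:sharp}

We direct a beam at particle $1$ in such a way that all the impulses it receives point in the same direction.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\lambda=m-(d-1)$ if $\alpha=1$, and $\lambda=m(\alpha-1)-(d-2)$ if $\alpha>1$. In both cases $\lambda>0$ and $\eta\le\eps$. Put $\sigma=\min(\lambda,1)/4$ and $L=L(\eps)$.

Call a configuration \emph{admissible} if its points are $\eps$-separated and lie in $\{|z|\le10+2\sqrt d\}$. To each admissible configuration we associate the solution $g$ with initial density~\eqref{eq:blob}. This density is bounded by a dimensional constant. By Lemma~\ref{lem:vlasov}, all these solutions satisfy Assumption~\ref{ass:g} with the same $A$ and $T$. Take $N$ large, and suppose for contradiction that
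\begin{equation}\label{eq:contra}
  \max_i\sup_{t\le T}|Z_i(t)-\bZ_i(t)|\le\eps^{1-\sigma}\qquad\text{for every admissible configuration.}
\end{equation}

\paragraph{Step 1: Consequences of~\eqref{eq:contra}.}
Let $\delta\in(0,1/12]$ be a constant depending only on $\alpha$, to be fixed in Step~4. Let $T_*=c_*/L$, where $c_*\le T\wedge1$ is a small constant chosen after $\delta$. Since $E$ is bounded, we may assume that
\begin{equation}\label{eq:cone}
  |V_j(t)-V_j(0)|\le\delta\qquad\text{for all $j$ and all }t\le T_* .
\end{equation}
By~\eqref{eq:E} with $r=\eps$, the positions of two characteristics issued from $B_j$ stay within $C\eps$ of each other up to time $T_*$. Thus $D_x\le R:=2\eps^{1-\sigma}$ on $[0,T_*]$, and Lemma~\ref{lem:far} controls the far field. Together with~\eqref{eq:contra}, this gives
\begin{equation}\label{eq:upper}
  \Bigl|\int_0^{T_*}F_1^{\near}\dd t\Bigr|\le R+CL^2RT_*\le CL\,\eps^{1-\sigma}.
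\end{equation}

In the configurations below, particle $1$ starts at $(0,0)$. The \emph{beam particles} start in $\{|x|\le1\}$, with velocities in
\[
  \mathcal V=\{v\in\eps\Z^d:\ |v-e_1|\le\delta\},\qquad c\,\eps^{-d}\le|\mathcal V|\le C\eps^{-d}.
\]
There will be $o(N)$ of them. The remaining particles occupy fixed distinct points of $\eps\Z^{2d}$ in the cube $(10e_1,0)+[0,2]^{2d}$. For small $c_*$ they do not contribute to $F_1^{\near}$. By~\eqref{eq:cone}, the velocity of each beam particle relative to particle $1$ stays within $3\delta$ of $e_1$.

\paragraph{Step 2: The case $\alpha=1$.}
Place one beam particle at $(0,v)$ for each $v\in\mathcal V$. This configuration is admissible. The position $x(t)$ of a beam particle relative to particle $1$ satisfies $|x(t)-te_1|\le t/4$. Hence $e_1\cdot x/(|x|^2+\eta^2)$ is nonnegative on $[0,T_*]$. For $\eta\le t\le R$ it is at least $c/t$, and $|x|\le4R$. Summing over the beam, we obtain
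\[
  \Bigl|\int_0^{T_*}F_1^{\near}\dd t\Bigr|\ge\frac{c|\mathcal V|}{N}\log\frac R\eta\ge c\,\eps^{d-m}=c\,\eps^{1-\lambda},
\]
which contradicts~\eqref{eq:upper}.

\paragraph{Step 3: Aiming the beam when $\alpha>1$.}
Let $\tau=\eps^{1-2\sigma}$, $n=\lfloor T_*/(2\tau)\rfloor$ and $t_l=l\tau$. For $v\in\mathcal V$ and $1\le l\le n$, place a beam particle at $(y_{v,l},v)$. We set $y_{v,0}=0$ and let $y$ range over the compact convex set
\[
  \mathcal Y=\bigl\{y:\ |y_{v,l}-y_{v,l-1}+\tau v|\le\tau/4\ \text{ for all }v\in\mathcal V,\ 1\le l\le n\bigr\}.
\]
For $y\in\mathcal Y$ we have $|y_{v,l}|\le T_*$ and $e_1\cdot(y_{v,l}-y_{v,l-1})\le-\tau/2$, so the configuration is admissible. Define
\[
  \Psi(y)_{v,l}=y_{v,l}-X_{v,l}(t_l)+X_1(t_l)+\eta e_2\quad(1\le l\le n),\qquad\Psi(y)_{v,0}=0 .
\]
The map $\Psi$ is continuous, because $K$ is Lipschitz. We show that it maps $\mathcal Y$ into itself.

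Fix $y\in\mathcal Y$ and $v\in\mathcal V$. For $0\le l\le n$, set
\[
  q_l(t)=\int_0^t(t-s)\,E\bigl(s,\bX(s,(y_{v,l},v))\bigr)\dd s .
\]
By~\eqref{eq:contra},
\[
  \bigl|\Psi(y)_{v,l}-\bigl(\bX_1(t_l)-t_lv-q_l(t_l)\bigr)\bigr|\le2R,\qquad0\le l\le n .
\]
The functions $\bX_1$ and $q_l$ are $Cc_*$-Lipschitz on $[0,T_*]$. The characteristics defining $q_l$ and $q_{l-1}$ start with the same velocity and at distance at most $2\tau$. By~\eqref{eq:E} they remain within distance $C\tau$, so $|q_l-q_{l-1}|\le CL^2T_*^2\tau\le Cc_*\tau$. These constants do not depend on $c_*$. Therefore
\[
  |\Psi(y)_{v,l}-\Psi(y)_{v,l-1}+\tau v|\le Cc_*\tau+4R\le\tau/4
\]
if $c_*$ is small and $N$ is large. Brouwer's theorem provides a fixed point of $\Psi$. For the corresponding configuration,
\[
  X_{v,l}(t_l)-X_1(t_l)=\eta e_2\qquad\text{for all }v\in\mathcal V,\ 1\le l\le n .
\]

\paragraph{Step 4: Adding the impulses.}
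Let $x(s)=X_{v,l}(t_l+s)-X_1(t_l+s)$. Then $|x(s)-\eta e_2-se_1|\le3\delta|s|$. Hence $|x(s)|^2+\eta^2$ is comparable to $s^2+\eta^2$, with absolute constants, and $e_2\cdot x(s)\ge\eta-3\delta|s|$. For $|s|\le\eta$ we have $t_l+s\in[0,T_*]$ and $|x(s)|\le4R$. It follows that
\begin{align*}
  \int_{-t_l}^{T_*-t_l}\frac{e_2\cdot x\ \mathbf 1_{|x|\le4R}}{(|x|^2+\eta^2)^{(\alpha+1)/2}}\dd s
  &\ge c_\alpha\eta^{1-\alpha}-C_\alpha\delta\int_\R\frac{|s|\dd s}{(s^2+\eta^2)^{(\alpha+1)/2}}\\
  &=\Bigl(c_\alpha-\frac{2C_\alpha\delta}{\alpha-1}\Bigr)\eta^{1-\alpha},
\end{align*}
where $c_\alpha$ and $C_\alpha$ depend only on $\alpha$. We fix $\delta$ so that the last bracket is positive. Summing over the beam gives
\[
  \Bigl|\int_0^{T_*}F_1^{\near}\dd t\Bigr|\ge\frac{c\,n|\mathcal V|}{N}\,\eta^{1-\alpha}\ge\frac cL\,\eps^{1+2\sigma-\lambda}.
\]
Since $3\sigma<\lambda$, this contradicts~\eqref{eq:upper} for large $N$.
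\end{proof}

\section{Perspectives for future work}\label{sec:persp}

The following questions are not answered by our results.
\begin{itemize}
\item Corollary~\ref{cor:mfl} assumes non-concentration at a scale $N^{-a}$ with $a>5/(12d-2)$. This exponent comes from the powers of $M$ in the proof, and we do not expect it to be optimal. We do not prove that weak convergence of the initial data alone suffices when $\alpha<1$.

\item Theorem~\ref{thm:sharp} shows that at least one trajectory deviates by much more than the initial error. Averaged errors may remain small for smaller cut-offs, and the endpoint exponents are not treated.

\item The configurations in Section~\ref{sec:sharp} are finely tuned, so they are no obstruction for random data. Removing the cut-off for independent samples from a general bounded density in the plane, or on arbitrary time intervals for the three-dimensional Coulomb force, requires probabilistic information on close encounters that our method does not provide.
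\end{itemize}

\end{document}
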